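\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\K}{\mathsf K}
\newcommand{\I}{\mathsf I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Diophantine approximations on fractals of dimension zero}
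\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler, Fishman and Shapira proved that almost every point of an ergodic $\times n$-invariant measure of positive dimension is well approximable. We extend this to a range of measures of dimension zero. For an absolute constant $c>0$, it suffices that the $n$-adic interval of length $n^{-N}$ around a typical point have measure at most $\exp(-N^{1-c})$ for infinitely many $N$. If this measure is eventually at most $\exp(-N/(\log N)^c)$, then almost every continued fraction contains all finite patterns, with no assumption on escape of mass. Both results follow from a counting theorem, whose proof replaces measure rigidity by a sum-product estimate for sparse sets.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preface}
Fix an integer $n\ge2$. A typical point of a measure invariant under $\times n$ (multiplication by $n$ modulo $1$) may have very special digits in base $n$. One expects its continued fraction to be unaffected by this. Einsiedler, Fishman and Shapira \cite{EFS} confirmed the expectation for ergodic measures of positive dimension. Almost every point is well approximable, and if no mass escapes on average under the geodesic flow, then almost every continued fraction contains all finite patterns. Their proof uses Lindenstrauss's classification of measures of positive entropy \cite{L}, and gives nothing in dimension zero.

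Sharper conclusions have since been reached for special measures. For self-similar measures, Simmons and Weiss \cite{SW} obtained the Gauss--Kuzmin statistics, and B\'enard, He and Zhang \cite{BHZ} obtained Khintchine's dichotomy; see also \cite{KLW}. Aka and Gonen Cohen \cite{AGC} find every pattern among the multiples $p^kx$ of a badly approximable number whose continued fraction has positive entropy. All these results need positive dimension or entropy. For the parallel problem in which the Gauss map is replaced by multiplication by an independent integer, Hochman \cite{H2} recently proved that typical orbits are dense for every non-atomic ergodic measure. The corresponding statement for continued fractions would imply the $p$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT}.

In this paper we show that both conclusions of \cite{EFS} on the circle hold beyond positive dimension. The precise hypotheses are in Theorems \ref{WA}--\ref{dichotomy}, and Remarks \ref{remarks} describe what remains open.

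\subsection{Diophantine classes}
Logarithms are in base $2$. For an irrational $y$ we write $a_1,a_2,\dots$ for the partial quotients of its fractional part and $p_i/q_i$, $i\ge0$, for its convergents.

\begin{definition}
An irrational number is \emph{well approximable} (WA) if its partial quotients are unbounded. A \emph{pattern} is a finite sequence of positive integers. A number \emph{contains} a pattern if the pattern occurs as a block of consecutive partial quotients.
\end{definition}

The next class is a finite version of the numbers that omit a pattern and have no very large partial quotient.

\begin{definition}
Let $\bw$ be a pattern and let $N,D$ be positive integers. An irrational number is $(\bw,N,D)$-\emph{tame} if, for every $i\ge0$ with $q_i\le n^N$, we have $a_{i+1}\le2^D$ and $\bw$ does not occur in $a_1,\dots,a_i$.
\end{definition}

\subsection{Statements of results}
Let $\mu$ be a $\times n$-invariant probability measure on $[0,1)$, not necessarily ergodic. Put
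$$I_N(x)=-\log\mu\big(\text{the $n$-adic interval of length $n^{-N}$ containing }x\big).$$
If $\mu$ is ergodic, $I_N(x)/N$ tends almost surely to the entropy of $\mu$, so positive dimension means that $I_N$ grows linearly. In the next three theorems $c>0$ is an absolute constant.

\begin{theorem}\label{WA}
If $\limsup_N I_N(x)/N^{1-c}>0$ for $\mu$-almost every $x$, then $\mu$-almost every $x$ is WA.
\end{theorem}

\begin{theorem}\label{patterns}
If $\liminf_N I_N(x)(\log N)^c/N>0$ for $\mu$-almost every $x$, then $\mu$-almost every $x$ contains all patterns.
\end{theorem}

Under a hypothesis like that of Theorem \ref{WA}, a typical point can omit a pattern only by having extremely large partial quotients.

\begin{theorem}\label{dichotomy}
Let $0<\delta<1$, and suppose that $\limsup_N I_N(x)/N^{1-c\delta}>0$ for $\mu$-almost every $x$. Then $\mu$-almost every $x$ either contains all patterns or satisfies
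$$|x-p/q|<q^{-2}\,2^{-(\log q)^{1-\delta}}$$
for infinitely many rationals $p/q$.
\end{theorem}

\begin{example}
Fix an integer $K\ge2$. A word of level $0$ is a uniformly random digit. A word of level $i$ is $w_1w_2\cdots w_mw_1$, where $m=Ki$ and $w_1,\dots,w_m$ are independent words of level $i-1$. Such a word has some length $\ell_i$ and contains $\eps_i\ell_i$ independent digits, where $\eps_i\asymp i^{-1/K}$. Reading it from a uniformly random position and letting $i\to\infty$ defines an invariant measure. This measure is ergodic by the law of large numbers, and has dimension zero because $\eps_i\to0$. If $4\ell_i\le N<4\ell_{i+1}$, any $N$ consecutive digits contain $\gg N/\ell_i$ independent words of level $i$. Hence $I_N\gg N(\log N)^{-1/K}$, and Theorem \ref{patterns} applies when $K\ge1/c$. With $m$ constant and large, the same construction gives measures covered by Theorem \ref{WA}.
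\end{example}

The three theorems come from the following statement, which involves no measure.

\begin{theorem}\label{count}
There is an absolute $c_0\in(0,1)$ with the following property. Given $n$, a pattern $\bw$ and $\rho>0$, there is $C$ such that for all integers $N\ge2$ and $\log N\le D\le N$ the following holds. As $x$ ranges over the numbers for which $n^kx$ is $(\bw,N,D)$-tame for at least $\rho N$ values of $k\in[0,N)$, the block of base $n$ digits of $x$ in positions $N+1,\dots,2N$ takes at most
$$2^{CN(D/N)^{c_0}}$$
values.
\end{theorem}

To prove it, we view the continued fractions of the numbers $n^kx$ as the rows of an array, and measure the largest rate of information in a window of given length. This rate essentially cannot increase with the length. If it stayed constant over a long range of lengths, a large family of M\"obius maps would nearly preserve a sparse set, and a sum-product estimate forbids this. So the rate decays like a power.

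We deduce Theorems \ref{WA}--\ref{dichotomy} in \S\ref{sec:measures} and prove Theorem \ref{count} in \S\ref{sec:count}. The statement about M\"obius maps is proved in \S\ref{sec:mobius}.

\begin{remarks}\label{remarks}\quad
\begin{enumerate}
\item The constant $c$ is effective but very small. One would like to assume only that $\mu$ is non-atomic, and we do not prove this. A counterexample to the $p$-adic Littlewood conjecture would give a $\times p$-invariant measure on badly approximable numbers with $I_N\ge\log N-O(1)$; see \cite{BPZ}.
\item That conjecture concerns numbers for which all the $p^kx$ have partial quotients bounded by one constant. Such numbers have zero entropy in the senses of \cite{EK} and \cite{BBEK}. Our setting is less uniform, since only a positive proportion of the multiples is controlled, and even these may have large partial quotients.
\item Several ideas come from earlier work. The first half of \S\ref{sec:mobius} is a finite form of the shearing argument of \cite{L}, which goes back to Ratner. Its goal, near invariance under a convolution, is in the spirit of \cite{H1}. Lemma \ref{commute} adapts a commutation argument of Bourgain and Lindenstrauss \cite{BL}. Lemma \ref{sumproduct} combines Bourgain's reduction \cite{B} with the gap argument of Guth, Katz and Zahl \cite{GKZ}; we prove it in full because we need uniformity as the dimension tends to zero. Discretized projection theorems are also central in \cite{BHZ}. For the use of Kolmogorov complexity in fractal geometry see \cite{LL}.
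\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec:prelim}
Outside \S\ref{sec:measures} we fix $n,\bw,N,D$ as in Theorem \ref{count} and an irrational $x$, and put $T=\lfloor2N\log n\rfloor$. The constant implied in $O(D)$ may depend on $n$, $\bw$ and the auxiliary constants $\sigma,\kappa,\eps,\Lambda,Q$ introduced later, but on nothing else.

\subsection{Description length}
An \emph{object} is a finite tuple of rational numbers. Its Kolmogorov complexity $\K(y\mid z)$ given an object $z$ is the length of the shortest binary program that prints $y$ on input $z$. For a real number, vector or matrix $v$ we put $[v]_r=2^{-r}\lfloor2^rv\rfloor$, entrywise, and $\K_r(v\mid z)=\K([v]_r\mid z)$.

All our objects have length $N^{O(1)}$. The usual logarithmic error terms are therefore $O(D)$, and boundedly many numerical parameters, suitably rounded, can be supplied at a cost $O(D)$. We say that $z$ \emph{determines} $y$ if $\K(y\mid z)=O(D)$. A set is \emph{enumerable from $z$} if a program of length $O(D)$ lists its elements on input $z$; the program need not halt. We use three standard facts \cite{SUV}.
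\begin{enumerate}
\item[(K1)] Fewer than $2^{s+1}$ objects satisfy $\K(y\mid z)\le s$, and this relation is computably enumerable.
\item[(K2)] If $y$ lies in a set of size at most $2^s$ which is enumerable from $z$, then $\K(y\mid z)\le s+O(D)$.
\item[(K3)] $\K(y,y'\mid z)=\K(y\mid z)+\K(y'\mid y,z)+O(D)$.
\end{enumerate}
By (K3), the mutual information $\I(y:y'\mid z)=\K(y\mid z)-\K(y\mid y',z)$ is symmetric and obeys the chain rule, up to $O(D)$. This gives the next fact, and (K1) and (K2) give the one after it.
\begin{enumerate}
\item[(K4)] If $z_1,z_2$ are determined by $(y',z)$, then
$$\K(z_1\mid z_2,z,y)\ge\K(z_1\mid z_2,z)-\I(y:y'\mid z)-O(D).$$
\item[(K5)] If $y$ lies in a set enumerable from $z$, then for every $z'$ this set has a member $y'$ with $\K(y'\mid z')\ge\K(y\mid z)-O(D)$.
\end{enumerate}

\subsection{Moderate matrices}
Let $G$ be the group of real $2\times2$ matrices of determinant $\pm1$, acting by M\"obius maps, and let $\Gamma=\mathrm{GL}_2(\bZ)$. Put
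$$u_X=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad d_t=\begin{pmatrix}2^{-t/2}&0\\0&2^{t/2}\end{pmatrix}.$$
The map $E\mapsto d_t^{-1}Ed_t$ fixes the diagonal entries of $E$, multiplies the upper right entry by $2^t$, and multiplies the lower left entry by $2^{-t}$. A matrix is \emph{moderate} if its entries are at most $2^{O(D)}$ in absolute value.

\begin{lemma}\label{discrete}
Let $v\in\Gamma$, and let $B$ be a matrix with $\frac12\le|\det B|\le2$ which can be computed from $z$.
\begin{enumerate}
\item If $v^{-1}B$ is moderate, then $z$ determines $v$.
\item If $v^{-1}Bu_Xd_r$ is moderate, where $X$ is real and $r\ge0$ is an integer, then given $z$, the objects $v$ and $[X]_r$ determine each other.
\end{enumerate}
\end{lemma}
\begin{proof}
Two solutions $v$ of the condition in (1) differ by a moderate element of $\Gamma$, and there are $2^{O(D)}$ such elements. For (2), note that $d_r^{-1}u_{X'-X}d_r=u_{2^r(X'-X)}$. So the matrix stays moderate when $X$ is replaced by $[X]_r$, and only $2^{O(D)}$ points of $2^{-r}\bZ$ have this property.
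\end{proof}

\subsection{Connection with continued fractions}
Call $k\in[0,N)$ a \emph{tame row} if $n^kx$ is $(\bw,N,D)$-tame, and put $\tau_k=k\log n$. For a tame row $k$ and an integer $t\in[\tau_k,T]$, let $p_i/q_i$ be the last convergent of $n^kx$ with $q_i^2\le2^{t-\tau_k}$. With $p_{-1}=1$ and $q_{-1}=0$, set
$$\gamma_k(t)=\begin{pmatrix}p_{i-1}&p_i\\q_{i-1}&q_i\end{pmatrix},\qquad
f_k(t)=\gamma_k(t)^{-1}u_{n^kx}d_{t-\tau_k}=\gamma_k(t)^{-1}d_{-\tau_k}u_xd_t.$$
We have $q_i\le2^{(t-\tau_k)/2}<q_{i+1}\le2^{D+1}q_i$, so the entries of $f_k(t)$ are at most $2^{D+1}$. The image of $0$ under $f_k(t)$ is the number $X_k(t)\in(0,1)$ with partial quotients $a_{i+1},a_{i+2},\dots$.

For tame rows $k,l$ define the \emph{words} and the \emph{links}
\begin{align*}
W_k(t,t')&=\gamma_k(t)^{-1}\gamma_k(t')=f_k(t)\,d_{t'-t}\,f_k(t')^{-1},\\
g_{kl}(t)&=f_k(t)f_l(t)^{-1}=\gamma_k(t)^{-1}d_{\tau_l-\tau_k}\gamma_l(t).
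\end{align*}
Times are always integers at which the rows in question are defined. For $t<t'$, the word $W_k(t,t')$ is the product of the matrices $\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$ over a block of partial quotients of $n^kx$. A link is moderate. It becomes integral on multiplication by $n^{|k-l|/2}$, and in this way we regard it as an object. Words and links satisfy
\begin{equation}\label{square}
g_{kl}(t)\,W_l(t,t')=W_k(t,t')\,g_{kl}(t').
\end{equation}

We have $f_k(t)=u_{X_k(t)}p$ with $p$ moderate and lower triangular. Hence
\begin{equation}\label{endpoint}
W_k(t,t+r)^{-1}u_{X_k(t)}d_r\ \text{ is moderate for } r\ge0.
\end{equation}
Applying Lemma \ref{discrete} to \eqref{endpoint} and \eqref{square} gives the following.

\begin{lemma}\label{rows}\quad
\begin{enumerate}
\item $W_k(t,t+r)$ and $[X_k(t)]_r$ determine each other. In particular a word determines the words on its subintervals.
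\item $g_{kl}(t)$ and $W_l(t,t')$ together determine $W_k(t,t')$ and $g_{kl}(t')$.
\end{enumerate}
\end{lemma}

The quantity we shall estimate is
$$F_k(L)=\max\{\K(W_k(t,t')):\tau_k\le t\le t'\le T,\ t'-t\le L\}.$$
Since words multiply under concatenation,
\begin{equation}\label{subadd}
F_k(r)\le\lceil r/L\rceil\,(F_k(L)+O(D)).
\end{equation}
The remaining lemmas of this section are proved in Appendix \ref{appendix}. The first is the only place where the omitted pattern is used.

\begin{lemma}\label{start}
There is $\sigma=\sigma(\bw)>0$ such that $F_k(L)\le(1-\sigma)L$ for every tame row $k$, provided $L/D$ is large enough.
\end{lemma}

The second compares the information in words with the information in links.

\begin{lemma}\label{commute}\quad
\begin{enumerate}
\item If $|\tau_k-\tau_l|\le b$, then $W_k(t-3b,t+3b)$ and $W_l(t-3b,t+3b)$ determine $g_{kl}(t)$.
\item If $k^-<k<k^+$ and $|\tau_{k^\pm}-\tau_k|\ge3r$, then the four links $g_{kk^\pm}(t)$ and $g_{kk^\pm}(t+r)$ determine $W_k(t,t+r)$.
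\end{enumerate}
\end{lemma}

\subsection{A sum-product estimate}
Let $\cN_r(U)$ be the number of dyadic intervals of length $2^{-r}$ that meet $U\subset\bR$. It is essential that the constants in the next lemma do not deteriorate as $h\to0$.

\begin{lemma}\label{sumproduct}
For all $\kappa,\sigma\in(0,1)$ there are $\omega,\eps_0\in(0,1)$ with the following property. Let $s\le\omega w$ be positive integers, $0<h\le1-\sigma$ and $1\le\eta\le\eps_0hs$. Let $\cA,\cS\subset2^{-w}\bZ\cap[-3,3]$. Suppose that $|\cA|\le2^{hw+\eta}$, and that
$$\cN_r(\cS)\le2^{hr+\eta},\qquad|\cS\cap J|\le2^{h(w-r)+\eta}$$
for all $0\le r\le w$ and all dyadic intervals $J$ of length $2^{-r}$. Let $\cZ$ be the set of $\zeta$ with $\frac12\le|\zeta|\le1$ such that $a+[\zeta y]_w\in\cA$ for at least $2^{2hw-\eta}$ pairs $(a,y)\in\cA\times\cS$. Then $\cN_s(\cZ)\le2^{\kappa hs}$.
\end{lemma}

\section{Proofs of Theorems \ref{WA}, \ref{patterns} and \ref{dichotomy}}\label{sec:measures}
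We assume Theorem \ref{count} and put $c=c_0/16$. Each of the three hypotheses implies that $\mu$ has no atoms, so rational points may be ignored.

\begin{proof}[Proof of Theorems \ref{WA} and \ref{dichotomy}]
Let $A=A(\bw,M,\delta)$ be the set of irrational numbers that omit $\bw$ and satisfy $\log a_{i+1}\le M(\log2q_i)^{1-\delta}$ for all $i\ge0$. We claim that
\begin{equation}\label{small}
I_N(x)=O_x(N^{1-c_0\delta})\quad\text{for $\mu$-almost every }x\in A.
\end{equation}
By the ergodic theorem, almost every $x\in A$ returns to $A$ with positive frequency. So for some rational $\rho>0$ it lies in the set $E_\rho$ of points that visit $A$ at least $\rho N$ times in $[0,N)$, for every $N\ge1$.

The points of $A$ are $(\bw,N,D)$-tame with $D\asymp N^{1-\delta}$. Apply Theorem \ref{count} to the digit blocks $(2^m,2^{m+1}]$ and multiply the bounds. We find that $E_\rho$ meets at most $2^{CN^{1-c_0\delta}}$ of the $n$-adic intervals of length $n^{-N}$. Hence
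$$\mu\{x\in E_\rho:I_N(x)>2CN^{1-c_0\delta}\}\le2^{-CN^{1-c_0\delta}},$$
and the Borel--Cantelli lemma gives \eqref{small}.

An irrational number for which the conclusion of Theorem \ref{dichotomy} fails lies in one of the countably many sets $A(\bw,M,\delta)$. One that is not WA lies in some $A(\bw,M,\frac12)$. In each case \eqref{small} and the hypothesis show that these sets are null.
\end{proof}

For Theorem \ref{patterns} we must find a scale at which very large partial quotients are rare. Put $\phi(m)=m(\log m)^{-2c}$, so that $I_m/\phi(m)\to\infty$ almost surely. Let $R$ be a large integer and put $h=R^{-c_0/2}$. Then $\phi(m)\ge hm$ for $2\le m\le2^{R^4}$. The notation $o(1)$ refers to $R\to\infty$.

\begin{lemma}\label{scale}
Under the hypothesis of Theorem \ref{patterns} there is $\ell\ge(4R)^{R^3}$ such that $N=R\ell\le2^{R^4}$ and
$$\mu\{x:a_{i+1}>n^{2\ell}\text{ for some $i$ with }q_i\le n^N\}=o(1).$$
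\end{lemma}

\begin{proof}[Proof of Theorem \ref{patterns}]
Suppose that the numbers omitting some pattern $\bw$ have measure $a>0$. Take $\ell,N$ from Lemma \ref{scale} and put $D=\lceil2\ell\log n\rceil$. The $(\bw,N,D)$-tame numbers have measure at least $a/2$. By invariance, the points with at least $aN/4$ tame rows have measure at least $a/4$.

Theorem \ref{count} and invariance now give a family of at most $2^{CR^{-c_0}N}$ $n$-adic intervals of length $n^{-N}$, with total measure at least $a/4$. Its members of measure at most $2^{-hN}$ contribute $o(1)$. The others lie in $\{I_N<\phi(N)\}$, which also has measure $o(1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
Let $H(m)$ be the Shannon entropy of the first $m$ digits. It is concave, and $\bar H(m)=H(m)/m$ is non-increasing. Let $\lambda(x)$ be the last $m\ge2$ with $I_m(x)<\phi(m)$, or $1$ if there is none. Put $\ell_s=(4R)^s$. By the pigeonhole principle some $s\in[R^3,2R^3)$ satisfies
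\begin{equation}\label{goodscale}
\bar H(\ell_s)-\bar H(\ell_{s+1})+\mu\{\ell_s\le\lambda<\ell_{s+1}\}\le(1+\log n)R^{-3}.
\end{equation}
Take $\ell=\ell_s$, so that $4N=\ell_{s+1}$. For $0\le i\le2R$ let $Z_i$ be the block of digits in positions $(i\ell,(i+1)\ell]$.

Suppose that $|x-p/q|<q^{-2}n^{-2\ell}$ with $q\le n^N$. Let $i$ be least with $n^{i\ell}\ge q^2$. Then $i\le2R$ and $|x-p/q|<n^{-(i+1)\ell}$. Fractions with $q^2\le n^{i\ell}$ are $n^{-i\ell}$-separated. So $Z_i$ belongs to a list of at most $16$ blocks which depends only on $Z_0,\dots,Z_{i-1}$.

Let $\cE_i$ be the event that $Z_i$ is on this list and is a block of measure at most $2^{-h\ell}$. If $Z_i$ were independent of the earlier blocks, $\cE_i$ would have probability at most $2^{4-h\ell}$. By concavity, the mutual information between $Z_i$ and the earlier blocks is at most
$$H(\ell)-\frac\ell N\big(H(4N)-H(3N)\big)\le4\ell\big(\bar H(\ell)-\bar H(4N)\big).$$
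For probability measures $P,P'$ and an event $\cE$, the quantity $P(\cE)\log(1/P'(\cE))$ is at most one plus the relative entropy of $P$ with respect to $P'$. So \eqref{goodscale} gives $\mu(\cE_i)=O(R^{-3}/h)$, and $\sum_i\mu(\cE_i)=o(1)$.

It remains to treat the case where some $Z_i$ has measure greater than $2^{-h\ell}$. Then $m=\lambda(n^{i\ell}x)\ge\ell$. By \eqref{goodscale}, the probability that $\ell\le m<4N$ for some $i$ is $O(R^{-2})$. If $m\ge4N$, then
$$I_{m-2N}(n^{2N}x)\le I_m(n^{i\ell}x)<\phi(m)\le2\phi(m-2N).$$
So $I_{m'}(n^{2N}x)<2\phi(m')$ for some $m'\ge2N$. This event does not depend on $i$ and has probability $o(1)$.
\end{proof}

\section{Proof of Theorem \ref{count}}\label{sec:count}

\subsection{Preparations}
We need three statements. The first says that few M\"obius maps can send a random point of information rate $h$ to a point whose continued fraction has rate at most $h$ in every window. It is proved in \S\ref{sec:mobius}.

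\begin{proposition}\label{mobius}
For all $\kappa,\sigma\in(0,1)$ there is $\eps>0$, depending only on $\kappa,\sigma$, with the following property. Let $j\le T$ be a positive integer, $0<h\le1-\sigma$ and $\eta=\eps hj$, and assume that $\eta/D$ is large enough. Let $X\in[0,1)$. Let $g\in G$ be such that $n^{e/2}g$ is integral for some integer $e\ge0$ with $n^e\le2^j$. Let $v_0=1,v_1,\dots,v_{2j}\in\Gamma$ be such that every $v_t^{-1}gu_Xd_t$ is moderate. Suppose that for $0\le t\le t'\le2j$
\begin{gather}
\K_t(X)\le ht+\eta,\qquad\K_t(X\mid g)\ge ht-\eta,\label{hypX}\\
\K(v_t^{-1}v_{t'})\le h(t'-t)+\eta.\label{hypv}
\end{gather}
Then $\K(g\mid[X]_{2j})\le\kappa hj$.
\end{proposition}

The second gives a fixed gain in the rate over a bounded range of scales.

\begin{proposition}\label{gain}
For every $\sigma\in(0,1)$ there are integers $\Lambda\ge1$ and $Q>240$, depending only on $\sigma$, such that the following holds when $L/D$ is large enough. Let $k_0<\dots<k_{120}$ be tame rows with $\Lambda L\le\tau_{k_{i+1}}-\tau_{k_i}\le3\Lambda L$. If $(D/L)^{1/2}\le h\le1-\sigma$ and $F_{k_i}(L)\le hL$ for all $i$, then $F_{k_i}(QL)\le(Q-1)hL$ for all $i$.
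\end{proposition}

The third iterates this gain, allowing for gaps in the set of tame rows.

\begin{lemma}\label{iterate}
For every $\sigma\in(0,1)$ there is $c_\sigma\in(0,\frac12]$, depending only on $\sigma$, with the following property. Let $D\le L_0\le\ell\le N$ be integers. Suppose that an interval of $\ell$ integers contains at least $\rho\ell/L_0$ tame rows at mutual distances at least $L_0$, each with $F_k(L)\le(1-\sigma)L$ for all $L\ge L_0$. Then one of these rows satisfies
$$F_k(L)\le C\rho^{-1}(L_0/\ell)^{c_\sigma}L\qquad\text{for all }L\ge\ell,$$
where $C$ depends only on $n$, $\bw$ and $\sigma$.
\end{lemma}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{count}]
We apply Lemma \ref{iterate} twice, so that the final exponent does not depend on $\bw$. By Lemma \ref{start}, the bound on $F_k$ that it requires holds for all tame rows, with $\sigma=\sigma(\bw)$ and $L_0$ a constant multiple of $D$.

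Choose $\ell_1=C_1D$, where $C_1$ is a large integer depending on $n,\bw,\rho$. We may assume that $N\ge\ell_1$, since otherwise the theorem is trivial. An interval of $\ell_1$ integers with at least $\rho\ell_1/4$ tame rows contains at least $\rho\ell_1/(4L_0)$ of them at mutual distances at least $L_0$. If $C_1$ is large enough, it therefore contains a tame row with
\begin{equation}\label{half}
F_k(L)\le L/2\qquad\text{for all }L\ge\ell_1.
\end{equation}

Cover $[0,N)$ by at most $2N/\ell_1$ consecutive intervals of $\ell_1$ integers. At least $\rho N/(2\ell_1)$ of them contain $\rho\ell_1/4$ or more tame rows. Using every other such interval, we obtain at least $\rho N/(4\ell_1)$ rows that satisfy \eqref{half} and are $\ell_1$-separated. Lemma \ref{iterate} with $\sigma=\frac12$ and $L_0=\ell_1$ now gives a tame row $k$ with
$$F_k(T)\le CN(D/N)^{c_0},\qquad c_0=c_{1/2}.$$

By Lemma \ref{rows}, the word $W_k(\lceil\tau_k\rceil,T)$ determines the fractional part of $n^kx$ to within $O(n^{k-2N})$. So it determines the digits of $x$ in positions $N+1,\dots,2N$. The theorem follows from (K1).
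\end{proof}

\begin{proof}[Proof of Lemma \ref{iterate}]
Take $\Lambda,Q$ from Proposition \ref{gain}. For $m\ge1$ let $L_m=C_2Q^mL_0$, with $C_2$ a large constant. For each of the given rows put
$$h_k(m)=\max\{F_k(L_m)/L_m,\ (D/L_m)^{1/2}\}\le1-\sigma.$$
By \eqref{subadd}, if $C_2$ is large enough,
\begin{equation}\label{mono}
h_k(m+1)\le\Big(1+\frac1{4Q^2}\Big)h_k(m).
\end{equation}

Starting from the smallest $\tau_k$, cut the line into half-open \emph{blocks of level $m$}, of length $\Lambda L_m$. For such a block $J$, let $\rho(J)$ be $L_0/|J|$ times the number of given rows with $\tau_k\in J$. Let $h(J)$ be the least $h_k(m)$ among these rows. Let $\Psi_m$ be the largest value of $\rho(J)h(J)$ over the blocks of level $m$ that contain a row. By separation, $\Psi_1\le2$.

Consider a block $J$ of level $m+1$ that contains a row. The average of $\rho$ over its $Q$ sub-blocks is $\rho(J)$. Suppose first that every sub-block $J'$ has $\rho(J')\ge(1-\frac1{2Q})\rho(J)$. Choose a row attaining $h(J')$ in each of the sub-blocks numbered $0,2,\dots,240$. Proposition \ref{gain} gives
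$$\rho(J)h(J)\le\frac{1-1/Q}{1-1/(2Q)}\,\Psi_m.$$
Otherwise some sub-block has $\rho(J')\ge(1+\frac1{2Q^2})\rho(J)$, and \eqref{mono} gives
$$\rho(J)h(J)\le\frac{1+1/(4Q^2)}{1+1/(2Q^2)}\,\Psi_m.$$
Hence $\Psi_m\ll(L_0/L_m)^{c_\sigma}$, with $c_\sigma$ depending only on $Q$.

Take the least $m\ge1$ with $\Lambda L_m\ge\ell\log n$. Then $L_m\asymp\ell$, and one block $J$ contains all the given rows, so $\rho(J)\gg\rho$. Thus some row has $h_k(m)\ll\rho^{-1}(L_0/\ell)^{c_\sigma}$. Now apply \eqref{subadd}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
We choose $\Lambda$ large in terms of $\sigma$, and then $Q$ large in terms of $\Lambda$. Put $b=\Lambda L$ and $\eta=hL$. Since $\eta\ge(DL)^{1/2}$, every term $O(D)$ is at most $\eta$. The other implied constants in this proof are absolute. By \eqref{subadd},
\begin{equation}\label{cap}
F_{k_i}(r)\le hr+2\eta\qquad(r\le QL).
\end{equation}
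Suppose that $\K(W_k(t,t'))>(Q-1)hL$, where $k$ is one of the $k_i$ and $t'-t\le QL$. By \eqref{cap}, $t'-t\ge(Q-3)L$.

Let $\cC(s)$ be the tuple of the $120$ links $g_{k_ik_{i+1}}(s)$. It determines all links between our rows at time $s$. By Lemma \ref{rows}, given $\cC(s)$, the word of any one row on $[s,s']$ determines the words of all the rows on $[s,s']$, and also $\cC(s')$.

\emph{Step 1: a window which is independent of the links.} Put $t_p=t+400b+26bp$, and let $q$ be maximal with $t_q\le t'$. All our rows are defined from time $t+360b$ on. So Lemma \ref{commute}(1) and \eqref{cap} give $\K(\cC(t_0))=O(hb)$. The words of row $k$ on $[t,t_0]$ and $[t_q,t']$ also have complexity $O(hb)$. As $\cC(t_0)$ and $W_k(t_0,t_p)$ determine $\cC(t_p)$, the chain rule gives
$$\sum_{p<q}\K\big(W_k(t_p,t_{p+1})\mid\cC(t_p)\big)\ge26hbq-O(hb).$$
We have $hb=\Lambda\eta$, and $q/\Lambda$ is as large as we wish. So some $s=t_p$ satisfies $\K(W_k(s,s+26b)\mid\cC(s))\ge26hb-\eta$.

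The same bound holds for all our rows, up to $O(D)$. Put $s'=s+20b$. Removing parts of the window and using \eqref{cap}, we get for all $i$ and $0\le r\le6b$
\begin{align}
\K(W_{k_i}(s,s')\mid\cC(s))&\ge20hb-O(\eta),\label{first}\\
\K(W_{k_i}(s',s'+r)\mid\cC(s'))&\ge hr-O(\eta).\label{second}
\end{align}

\emph{Step 2: a link which carries information.} By Lemma \ref{commute}(2), $\cC(s)$ and $\cC(s')$ determine $W_{k_{60}}(s,s')$. So \eqref{first} gives $\K(\cC(s'))\ge20hb-O(\eta)$.

Write $g^{(i)}=g_{k_ik_{i+1}}(s')$ and $W^{(i)}=W_{k_i}(s',s'+6b)$. Since $g^{(i)}$ and $W^{(i+1)}$ determine $W^{(i)}$,
$$\K(\cC(s'))\le\K(W^{(120)})+\sum_{i<120}\K(g^{(i)}\mid W^{(i+1)})+O(D).$$
The first term on the right is at most $6hb+2\eta$. As $\Lambda$ is large, some $i$ satisfies
\begin{equation}\label{rich}
\K(g^{(i)}\mid W^{(i+1)})\ge hb/10.
\end{equation}

\emph{Step 3.} Apply Proposition \ref{mobius} with $\kappa=1/40$, $j=3b$, $g=g^{(i)}$, $X=X_{k_{i+1}}(s')$ and $v_r=W_{k_i}(s',s'+r)$. The matrices $v_r^{-1}gu_Xd_r$ are moderate by \eqref{square} and \eqref{endpoint}. The error allowed in \eqref{hypX} and \eqref{hypv} is $\eps hj=3\eps\Lambda\eta$. For large $\Lambda$ these hypotheses therefore follow from \eqref{cap}, \eqref{second} and Lemma \ref{rows}. The conclusion is $\K(g^{(i)}\mid W^{(i+1)})\le3hb/40+O(D)$, which contradicts \eqref{rich}.
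\end{proof}

\section{Proof of Proposition \ref{mobius}}\label{sec:mobius}

\subsection{Preparations}
Take $\omega,\eps_0$ from Lemma \ref{sumproduct} for the parameters $\kappa/20$ and $\sigma$. We shall choose $\eps$ small. Put
$$s=\lceil\sqrt\eps\,j\rceil,\qquad w=\lceil6/\omega\rceil s.$$
In this section the constants in $O(\eta)$ depend only on $\kappa$ and $\sigma$. Thus $O(\eta)$ is an arbitrarily small fraction of $hs$, and every term $O(D)$ is at most $\eta$. We call objects \emph{independent} if their joint complexity is the sum of their complexities up to $O(\eta)$.

We may replace $X$ by $[X]_{2j}$, so that $X$ is an object. For $\tilde X\in2^{-2j}\bZ\cap[0,1)$ write $\tilde X_t=2^t(\tilde X-[\tilde X]_t)$. By \eqref{hypX} and (K3), if $y$ is determined by $(g,[X]_t)$, then
\begin{equation}\label{fresh}
\K_{t'}(X\mid[X]_t,y)=h(t'-t)+O(\eta)\qquad(t\le t'\le2j).
\end{equation}
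In particular $X$ and $g$ are independent given $([X]_t,y)$.

\begin{lemma}\label{siblings}
Let $t+s\le2j$. Let $y$ include $[X]_t$ and be determined by $(g,[X]_t)$. Let $\cE\subset2^{-2j}\bZ$ be enumerable from $(g,y)$ and contain $X$. Then there are $X^1,X^2,X^3\in\cE$ with $[X^i]_t=[X]_t$, at mutual distances at least $2^{-t-s}$, such that
$$\I\big((X^1,X^2,X^3):(g,X)\mid y\big)=O(\eta).$$
\end{lemma}
\begin{proof}
Shrink $\cE$ by imposing the enumerable conditions
$$[\tilde X]_t=[X]_t,\quad\K(\tilde X\mid y)\le\K(X\mid y),\quad\K(\tilde X\mid[\tilde X]_{t+s})\le\K(X\mid[X]_{t+s}).$$
By (K5) and \eqref{fresh} we can choose the $X^i$ in turn, each of complexity at least $h(2j-t)-O(\eta)$ given $g,X,y$ and the previous choices. The second condition and \eqref{fresh} give the bound on the mutual information.

If $X^i$ were within $2^{-t-s}$ of a previous choice, that choice would determine $[X^i]_{t+s}$. The third condition would then bound the complexity just considered by $h(2j-t)-hs+O(\eta)$, which is impossible.
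\end{proof}

We call the $X^i$ \emph{siblings} of $X$. By (K4), adding them to the condition changes $\K(z_1\mid z_2,y)$ by $O(\eta)$ whenever $z_1,z_2$ are determined by $(g,X)$.

Put $g_t=v_t^{-1}gu_{[X]_t}d_t$. This matrix is moderate, and by Lemma \ref{discrete} it is determined by $(g,[X]_t)$. Fix an integer $C_0$ so large that, for every $L\ge0$, the matrix $B=[g_t]_{L+C_0D}$ satisfies $B^{-1}g_t=1+2^{-L}E$, with the entries of $E$ at most $1/100$ in absolute value.

\begin{lemma}\label{local}
Let $t+L\le j$, $B=[g_t]_{L+C_0D}$ and $e=B^{-1}g_t$.
\begin{enumerate}
\item For $0\le r\le j$, given $(B,X)$, the objects $v_{t+L}^{-1}v_{t+L+r}$ and $[e(X_t)]_{L+r}$ determine each other.
\item For $0\le r\le j-2s$ we have $\K_{L+r}(e\mid B,X)\le3h(r+2s)+O(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $v_t^{-1}gu_Xd_t=Beu_{X_t}=Bu_{e(X_t)}p$, with $p$ bounded and lower triangular. Hence $(v_t^{-1}v_{t'})^{-1}Bu_{e(X_t)}d_{t'-t}$ is moderate for $t'\ge t$. By Lemma \ref{discrete}, given $B$, the objects $v_t^{-1}v_{t'}$ and $[e(X_t)]_{t'-t}$ determine each other. For $t'=t+L$ the latter is determined by $X$. This proves (1).

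By (1) and \eqref{hypv}, $X$ lies in the set of $\tilde X$ with
$$\K_{L+r+2s}(e(\tilde X_t)\mid B,\tilde X)\le h(r+2s)+2\eta.$$
Choose three siblings in this set, with $y=(B,[X]_t)$. For another matrix $\tilde e$ near the identity, the numerator of $e(z)-\tilde e(z)$ is a quadratic polynomial. Up to sign, its coefficients are the off-diagonal entries of $\operatorname{adj}(\tilde e)e$ and the difference of the diagonal entries. The points $X^i_t$ are $2^{-s}$-separated, and $B$ determines $\det e$. So by Lagrange interpolation, the three values $[e(X^i_t)]_{L+r+2s}$ determine $[e]_{L+r}$, given $B$ and the siblings. Removing the siblings from the condition proves (2).
\end{proof}

From now on $0\le t\le j$ and $L=j-t$. We write $B_t$ and $e_t=1+2^{-L}E$ for the corresponding matrices. On $[0,1]$,
$$e_t(z)=z+2^{-L}P_t(z)+O(2^{-2L}),\qquad P_t(z)=E_{12}+(E_{11}-E_{22})z-E_{21}z^2.$$
We identify the derivative $P_t'$ with its vector of coefficients. Put $V_r=v_j^{-1}v_{j+r}$. By Lemma \ref{local}(1),
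\begin{equation}\label{value}
\text{given $(B_t,X)$, $V_r$ and $[P_t(X_t)]_r$ determine each other}\quad(r\le L).
\end{equation}
The word $V_r$ does not depend on $t$. In contrast, $P_t'$ is the new information revealed as $t$ decreases, as the next lemma shows.

\begin{lemma}\label{reveal}
Let $0\le r\le t$. Given $X$, the following hold.
\begin{enumerate}
\item $B_{t-r}$ determines $B_t$. If $r\le L$, it also determines $[P_t']_r$.
\item If $2r\le L$, then $B_t$ and $[P_t']_{2r}$ determine $B_{t-r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g_t=v^{-1}g_{t-r}u_zd_r$, where $v=v_{t-r}^{-1}v_t$ and $z=[X_{t-r}]_r$. Hence $g_t=\tilde g(1+E')$ with $\tilde g=v^{-1}B_{t-r}u_zd_r$. Here the entries of $E'$ are at most $1/25$, the upper right one is $O(2^{-L})$, and the others are $O(2^{-L-r})$. So $\tilde g$ is moderate, and $B_{t-r}$ determines in turn $v$, $\tilde g$ and $B_t$.

Moreover $e_t=(B_t^{-1}\tilde g)(1+E')$, where the first factor is known and equals $1+O(2^{-L})$. So all entries of $e_t$ except the upper right one are known up to $O(2^{-L-r}+2^{-2L})$. This proves (1).

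In (2), the matrix $B_t$ determines $\det e_t$, and hence $E_{11}+E_{22}$ up to $O(2^{-L})$. Together with $[P_t']_{2r}$ this gives a known matrix $\tilde e$ with $e_t=\tilde e(1+E')$. Now the upper right entry of $E'$ is $O(2^{-L})$ and the others are $O(2^{-L-2r})$. Therefore
$$g_{t-r}=vB_t\tilde e\,d_r^{-1}u_z^{-1}\big(1+O(2^{-L-r})\big).$$
By Lemma \ref{discrete} this determines $v$, and then $B_{t-r}$.
\end{proof}

\subsection{Proof}
Suppose, for a contradiction, that $\K(g\mid X)>\kappa hj$.

\emph{Step 1: the choice of $t$.} Let $t^*$ be the largest multiple of $s$ with $j-t^*\ge2s$. For $t\in\{s,2s,\dots,t^*\}$ put $\psi(t)=\K_{2s}(P_t'\mid B_t,X)$. Lemma \ref{local}(2) gives $\psi(t)\le13hs$. The same lemma with $L=0$ gives $\K(B_{t^*}\mid X)\le16hs$.

Since $g_0=g$ and $n^{e/2}g$ is integral with $n^e\le2^j$, the matrix $B_0$ determines $g$. By Lemma \ref{reveal}(2),
$$\kappa hj<\K(g\mid X)\le17hs+\sum_t\psi(t).$$
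So for small $\eps$, at least $\kappa j/(30s)$ values of $t$ have $\psi(t)\ge\kappa hs/2$. Among them choose a $2w$-separated subset of $[2w,j-2w]$ of size $\gg j/s$.

The function $\varphi(t)=\K(V_{2w}\mid B_t,X)$ takes values in $[0,2hw+2\eta]$. By Lemma \ref{reveal}(1) it is non-decreasing, up to $O(D)$. Hence some $t$ in the chosen subset has
$$\varphi(t)-\varphi(t-2w)=O(hs^2/j)=O(\eta).$$
Fix this $t$ and write $P=P_t$. By Lemma \ref{reveal}(1) again,
\begin{equation}\label{indep}
\I(V_{2w}:[P']_{2w}\mid B_t,X)=O(\eta).
\end{equation}

Next choose two siblings in the set of $\tilde X$ with
$$\K_{3s}(P'(\tilde X_t)\mid B_t,\tilde X)\le\K_{3s}(P'(X_t)\mid B_t,X).$$
The values of the linear polynomial $P'$ at two $2^{-s}$-separated points, to precision $2^{-3s}$, determine $[P']_{2s}$. Since $\psi(t)\ge\kappa hs/2$, it follows that
\begin{equation}\label{slope}
\K_{3s}(P'(X_t)\mid B_t,X)\ge\kappa hs/4-O(\eta).
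\end{equation}

\emph{Step 2: linearization.} Write $X_t=z_0+2^{-w}\xi$, where $z_0=[X_t]_w$ and $\xi=X_{t+w}$. Put
$$\alpha=2^w(P(z_0)-[P(z_0)]_w),\qquad\beta=P'(z_0),\qquad y=(B_t,[X]_{t+w},[P(z_0)]_w).$$
These are determined by $(g,[X]_{t+w})$ to the precision we use, and $|\beta|\le1/10$. Taylor's formula gives
$$2^w(P(X_t)-[P(z_0)]_w)=\alpha+\beta\xi+O(2^{-w}).$$
By \eqref{value}, the tuples $(y,X)$ and $(B_t,X,V_w)$ determine each other. Given either one, $[\alpha+\beta\xi]_r$ and $V_{w+r}$ determine each other for $r\le w$.

Put $\lambda=\K_w(\alpha+\beta\xi\mid y,X)$ and $\lambda'=\K_w(\beta\mid y,X)$. From \eqref{hypv}, \eqref{indep}, \eqref{slope} and the chain rule we obtain
\begin{align}
\K_w(\alpha+\beta\xi\mid[\alpha+\beta\xi]_r,y,X)&\le h(w-r)+2\eta\qquad(0\le r\le w),\label{L1}\\
\K_w(\alpha,\beta\mid y,X)&=\lambda+\lambda'+O(\eta),\label{L2}\\
\K_{3s}(\beta\mid y,X)&\ge\kappa hs/4-O(\eta).\label{L3}
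\end{align}

Apply Lemma \ref{siblings} at level $t+w$. It gives a sibling $\tilde X$ such that $\alpha_0=\alpha+\beta\tilde X_{t+w}$ satisfies
\begin{equation}\label{alphabounds}
\K^*_w(\alpha_0)\le\lambda,\qquad\K^*_w(\alpha_0\mid[\alpha_0]_r)\le h(w-r)+2\eta\quad(0\le r\le w).
\end{equation}
Here $\K^*$ denotes complexity with $(y,\tilde X)$ added to the condition; independence now refers to $\K^*$. Put $\xi_0=\xi-\tilde X_{t+w}$, so that $\alpha+\beta\xi=\alpha_0+\beta\xi_0$. By (K4), \eqref{fresh} and \eqref{L2},
$$\K^*_w(\alpha_0,\beta\mid X)=\lambda+\lambda'+O(\eta),\qquad\K^*_w(\beta)=\lambda'+O(\eta).$$
Hence $[\alpha_0]_w$, $[\beta]_w$ and $X$ are independent, and $\K^*_w(\alpha_0)=\lambda+O(\eta)$. Also $\K^*_r(\xi_0)=hr+O(\eta)$ for $r\le w$.

\emph{Step 3: a second point with the same projection.} Consider the pairs $(\alpha_1,\beta_1)\in(2^{-w}\bZ)^2$ such that $\alpha_1$ obeys the bounds \eqref{alphabounds} and
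\begin{gather*}
|\beta_1|\le\tfrac14,\quad\K^*(\beta_1)\le\K^*_w(\beta),\quad\K^*(\beta_1\mid[\beta_1]_{3s})\le\K^*_w(\beta\mid[\beta]_{3s}),\\
\big|\alpha_1+\beta_1\xi_0-[\alpha_0+\beta\xi_0]_w\big|\le3\cdot2^{-w}.
\end{gather*}
This set is enumerable from $y,\tilde X,X$ and $[\alpha_0+\beta\xi_0]_w$. It contains $([\alpha_0]_w,[\beta]_w)$, whose complexity given these data is at least $\lambda'-O(\eta)$. By (K5) it contains a pair with $\K^*(\alpha_1,\beta_1\mid g,X)\ge\lambda'-O(\eta)$.

Since $\beta_1,g,X$ and the standing condition determine $\alpha_1$, we get $\K^*(\beta_1\mid g,X)\ge\lambda'-O(\eta)$. So $\beta_1$ is independent of $(g,X)$. The bound on $\K^*(\beta_1\mid[\beta_1]_{3s})$ and \eqref{L3} then give
$$\K^*_{3s}(\beta_1\mid g,X)\ge\kappa hs/4-O(\eta).$$
Put $Z=[\beta]_w-\beta_1$. Then $[\alpha_0]_w$, $X$ and $Z$ are independent, and
\begin{equation}\label{translate}
\alpha_1=\alpha_0+Z\xi_0+O(2^{-w}),\qquad\K^*_{3s}(Z)\ge\kappa hs/5.
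\end{equation}

\emph{Step 4: the contradiction.} By \eqref{translate} we have $|Z|>2^{-3s}$. So $2^{-z-1}<|Z|\le2^{-z}$ for an integer $0\le z<3s$. Put $w'=w-z$; then $3s\le\omega w'$. Let $\K^{**}$ denote $\K^*$ with $[\alpha_0]_z$ added to the condition, and set
$$a=2^z([\alpha_0]_w-[\alpha_0]_z),\quad\zeta=2^zZ,\quad\xi'=[\xi_0]_{w'},\quad a'=a+[\zeta\xi']_{w'}.$$
By \eqref{translate}, $[\alpha_0]_z$ and $[\alpha_1]_z$ determine each other, and given these, so do $a'$ and $\alpha_1$. Thus \eqref{alphabounds} for $\alpha_0$ and $\alpha_1$ gives
$$\K^{**}(a),\ \K^{**}(a')\le hw'+O(\eta).$$
Since $\K^*(\alpha_1)\le\lambda\le\K^*_w(\alpha_0)+O(\eta)$, independence also gives
$$\K^{**}(a)\ge\K^{**}(a')-O(\eta)\ge\K^{**}(\xi'\mid a,\zeta)-O(\eta)\ge hw'-O(\eta).$$
Using independence once more,
\begin{equation}\label{final}
\K^{**}(a,\xi'\mid\zeta)\ge2hw'-O(\eta),\qquad\K^{**}_{3s}(\zeta)\ge\kappa hs/6.
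\end{equation}

Let $C$ be a large constant depending on $\kappa,\sigma$. In $2^{-w'}\bZ\cap[-3,3]$, let $\cA$ be the set of points with $\K^{**}\le hw'+C\eta$. Let $\cS$ be the set of points $v$ with
$$\K^{**}_r(v)\le hr+C\eta,\qquad\K^{**}(v\mid[v]_r)\le h(w'-r)+C\eta\qquad(0\le r\le w').$$
These sets are enumerable from the standing condition, and $a,a'\in\cA$ and $\xi'\in\cS$. By (K1) they satisfy the hypotheses of Lemma \ref{sumproduct}, with $w'$, $3s$ and $O(\eta)$ in place of $w$, $s$ and $\eta$. For small $\eps$ this error is at most $3\eps_0hs$.

By (K2) and the first inequality in \eqref{final}, $\zeta$ belongs to the corresponding set $\cZ$. The set $\cZ\cap2^{-w'}\bZ$ is also enumerable. So Lemma \ref{sumproduct} and (K2) give $\K^{**}_{3s}(\zeta)\le3\kappa hs/20+O(D)$. This contradicts the second inequality in \eqref{final}, and Proposition \ref{mobius} is proved.\qed

\medskip
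The argument needs information to be spread almost evenly over a long window. It gives little when the information lies on a sparse Cantor set of positions, and this is why $c$ is small. We leave two questions open.

\begin{question}
Does Theorem \ref{WA} hold with $N^\theta$ in place of $N^{1-c}$, for every $\theta>0$?
\end{question}

\begin{question}
Does the hypothesis of Theorem \ref{WA}, for some $c>0$, already imply that almost every point contains all patterns?
\end{question}

\appendix
\section{Proofs of several lemmas}\label{appendix}

\begin{proof}[Proof of Lemma \ref{start}]
For a block $\mathbf a$ of partial quotients, let $q(\mathbf a)$ be its denominator and $J(\mathbf a)$ the interval of numbers whose expansion begins with $\mathbf a$. Recall that $|J(\mathbf a)|\asymp q(\mathbf a)^{-2}$ and $|J(\mathbf a\mathbf b)|\asymp|J(\mathbf a)||J(\mathbf b)|$.

Hence the sum of $|J(\mathbf a)|$ over the blocks of length $m$ that omit $\bw$ decays exponentially in $m$. The sum of $|J(\mathbf a)|^{3/4}$ over all blocks of length $m$ grows at most exponentially. By H\"older's inequality there is $\sigma>0$ such that $\sum q(\mathbf a)^{-2(1-2\sigma)}$, taken over all blocks that omit $\bw$, converges. So $O(2^{(1-2\sigma)r})$ such blocks have $q(\mathbf a)^2\le2^r$.

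A word of a tame row on an interval of length at most $L$ comes from a block that omits $\bw$ and has $q(\mathbf a)^2\le2^{L+2D+2}$. Now apply (K2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{commute}]
We start with a count. Consider a commuting set of integral matrices of determinant $m^2$ and operator norm at most $Rm$, in which only scalar matrices have a repeated eigenvalue. We claim that it has $O(d(m^2)\log2R)$ elements, where $d$ is the divisor function.

Indeed, the set lies in an algebra isomorphic to $\bQ\times\bQ$ or to a quadratic field, and consists of integral elements of norm $m^2$. In the first case there are at most $2d(m^2)$ of these. In the second case there are at most $d(m^2)$ ideals of norm $m^2$. Two of our elements that generate the same ideal differ by a unit whose conjugates have modulus at most $R^2$, and there are $O(\log2R)$ such units.

In both parts we may assume that $b/D$, respectively $r/D$, is large, since otherwise the object to be determined has $O(D)$ bits.

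(1) Put $m=n^{|k-l|}\le2^b$. Consider the $g\in G$ with $\det g=\det g_{kl}(t)$ such that $\sqrt m\,g$ is integral and the three matrices
$$g,\qquad W_k(t,t\pm3b)^{-1}\,g\,W_l(t,t\pm3b)$$
are moderate. This set is enumerable from the two words and contains $g_{kl}(t)$.

For a member $g$, the matrix $\vartheta=m\,g_{kl}(t)^{-1}g$ is integral of determinant $m^2$. With $f=f_l(t)$, the matrices $f^{-1}\vartheta f$ and $d_{\mp3b}f^{-1}\vartheta fd_{\pm3b}$ are $m$ times moderate matrices. So the off-diagonal entries of $f^{-1}\vartheta f$ are at most $2^{-2b+O(D)}$. For two such matrices, $\vartheta\vartheta'-\vartheta'\vartheta$ is integral with entries at most $2^{-b+O(D)}$, so it vanishes.

If $\vartheta$ has a repeated eigenvalue $\pm m$, then $f^{-1}(\vartheta\mp m)f$ is nilpotent, and its diagonal entries are also at most $2^{-2b+O(D)}$. So $\vartheta=\pm m$. The count applies, and the set has $2^{O(D)}$ elements.

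(2) Let $W=W_k(t,t+r)$. Consider the $W'\in\Gamma$ of norm at most $2^{r/2+O(D)}$ with $\det W'=\det W$ and
$$g_{kk^\pm}(t)^{-1}W'g_{kk^\pm}(t+r)\in\Gamma.$$
This set is enumerable from the four links, and contains $W$ by \eqref{square}.

For $\vartheta=W'W^{-1}$ we have $g_{kk^\pm}(t)^{-1}\vartheta g_{kk^\pm}(t)\in\Gamma$. By the formula for the links, both off-diagonal entries of $\gamma_k(t)\vartheta\gamma_k(t)^{-1}$ are divisible by $m=\min_\pm n^{|k^\pm-k|}\ge2^{3r}$. So any two such matrices $\vartheta$ commute modulo $m$. Their norms are at most $2^{r+O(D)}$, so they commute.

If $\vartheta$ has a repeated eigenvalue $\pm1$, then $\gamma_k(t)(\vartheta\mp1)\gamma_k(t)^{-1}$ is nilpotent. The square of each of its diagonal entries is therefore divisible by $m^2$. Thus $\vartheta\equiv\pm1$ modulo $m$, and $\vartheta=\pm1$. The count shows that the set has $O(r+D)$ elements.
\end{proof}

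\begin{proof}[Proof of Lemma \ref{sumproduct}]
Put $m=\lceil3/\kappa\rceil$ and $\omega=1/(m+3)$. Write $U\lesssim V$ for $U\le2^{C\eta}V$, where $C$ depends only on $\kappa$. The constant $\eps_0$ is chosen last. Write $\cN=\cN_w$.

We use three standard results about finite subsets of an abelian group \cite{TV}.
\begin{itemize}
\item Ruzsa's triangle inequality: $|U-W||V|\le|U-V||V-W|$.
\item The Pl\"unnecke--Ruzsa inequality: if $|U-U|\le K|U|$, then $|iU-i'U|\le K^{i+i'}|U|$.
\item The Balog--Szemer\'edi--Gowers theorem: suppose that $|U|,|V|,|W|\le M$ and that $u+v\in W$ for at least $M^2/K$ pairs in $U\times V$. Then there are $U'\subset U$ and $V'\subset V$, of size $\gg K^{-O(1)}M$, with $|U'+V'|\ll K^{O(1)}M$.
\end{itemize}
After rounding, these apply to $\cN$ up to absolute constants. We also use the following bound. If $r\le r'$ and $V$ has diameter $O(2^{-r})$, then
\begin{equation}\label{twoscale}
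\cN_{r'}(U+V)\gg\cN_r(U)\,\cN_{r'}(V).
\end{equation}

Suppose that $\cN_s(\cZ)>2^{\kappa hs}$. Replace $\cZ$ by a $2^{-s}$-separated subset of size $\gtrsim2^{\kappa hs}$.

\emph{Step 1: a set with many multipliers.} Write $U\sim V$ if $\cN(U),\cN(V)\gtrsim2^{hw}$ and $\cN(U-V)\lesssim2^{hw}$. This relation is symmetric and, by the triangle inequality, transitive. It passes to subsets with $\cN\gtrsim2^{hw}$, and it is preserved by dilations of modulus in $[\frac12,2]$.

For each $\zeta\in\cZ$, the Balog--Szemer\'edi--Gowers theorem gives $\cA_\zeta\subset\cA$ and $\cS_\zeta\subset\cS$ with $-\cA_\zeta\sim\zeta\cS_\zeta$. Apply the Cauchy--Schwarz inequality to the sets $\cA_\zeta\times\cS_\zeta$. We find $\zeta_0$ such that $\cA_\zeta\cap\cA_{\zeta_0}$ and $\cS_\zeta\cap\cS_{\zeta_0}$ both have size $\gtrsim2^{hw}$ for $\gtrsim|\cZ|$ values of $\zeta$. Put $\Delta=\cS_{\zeta_0}$. Then $\Delta\sim\Delta$, and for these $\zeta$,
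$$\zeta\Delta\sim\zeta(\Delta\cap\cS_\zeta)\sim-(\cA_\zeta\cap\cA_{\zeta_0})\sim\zeta_0\Delta.$$
The quotients $\zeta/\zeta_0$ form a $2^{-s}$-separated set $\cM\subset[-2,2]$. It satisfies $|\cM|\gtrsim2^{\kappa hs}$, and $\xi\Delta\sim\Delta$ for all $\xi\in\cM$.

\emph{Step 2: good multipliers.} For $0\le r\le w$ put $Y_r=\Delta-\Delta+[-2^{-r},2^{-r}]$. An interval of length $2^{-r}$ contains a proportion $\lesssim2^{-hr}$ of $\Delta$, so $\cN_r(\Delta)\gtrsim2^{hr}$.

A bounded set $U$ is covered by $O(\cN_r(U\pm\Delta)/\cN_r(\Delta))$ translates of $Y_r$. To see this, take a maximal disjoint family of sets $u\pm\Delta+[0,2^{-r}]$ with $u\in U$. We call this the covering lemma. Together with the Pl\"unnecke--Ruzsa inequality, it shows that $Y_w+Y_w$ is covered by $\lesssim1$ translates of $Y_w$. The same then holds with $Y_r$ in place of $Y_w$.

Since $\cN_r(\Delta)\lesssim2^{hr}$, some interval of length $2^{-r}$ contains $\gtrsim2^{h(w-r)}$ points of $\Delta$. As $\cN(\Delta-\Delta+\Delta)\lesssim2^{hw}$, \eqref{twoscale} gives $\cN_r(Y_r)\lesssim2^{hr}$.

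Call $\xi$ \emph{$r$-good} if $\xi Y_r$ is covered by $\lesssim1$ translates of $Y_r$. By the covering lemma, the elements of $\cM$ are $w$-good. All multipliers below are bounded in terms of $\kappa$. The following rules will be applied a number of times bounded in terms of $\kappa$.
\begin{enumerate}
\item[(G1)] Sums, differences and products of $r$-good numbers are $r$-good. An $r$-good number is $r'$-good for $r'\le r$.
\item[(G2)] If $r\ge s$, the numbers $\xi,\xi'$ are $r$-good, $|\xi|\ge2^{-s}$ and $|\xi'|\le2|\xi|$, then $\xi'/\xi$ is $(r-s)$-good.
\item[(G3)] If $r\ge3s$ and $\cG$ is a set of $r$-good numbers, then $\cN_{r'}(\cG)\lesssim2^{hr'}$ for $r'\le2s$.
\end{enumerate}
Rule (G1) follows from the definition and the covering of $Y_r+Y_r$.

For (G2), choose $0\le z\le s$ with $|\xi|\asymp2^{-z}$. The set $V=\xi\Delta+\xi'Y_r$ has diameter $O(2^{-z})$, and $\cN_r(\Delta+V)\lesssim2^{hr}$. By \eqref{twoscale}, $\cN_r(V)\lesssim2^{h(r-z)}$. Dividing by $\xi$ gives $\cN_{r-z}(\Delta+(\xi'/\xi)Y_r)\lesssim2^{h(r-z)}$. By the covering lemma, $\xi'/\xi$ is $(r-z)$-good.

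For (G3), take a maximal $2^{-r'}$-separated subset of $\cG$. For each $\xi$ in it, a proportion $\gtrsim1$ of the pairs $(y,y')\in\Delta^2$ satisfies $\xi(y-y')\in Y_r+Y_r$. This stays true after we discard the pairs with $|y-y'|<2^{-z}$, for a suitable integer $z=O(\eta/h)$. We have $z\le s$ if $\eps_0$ is small. So a single difference of modulus at least $2^{-z}$ serves for a proportion $\gtrsim1$ of these $\xi$. Hence
$$\cN_{r'}(\cG)\lesssim\cN_{r'+z}(Y_r+Y_r)\lesssim2^{h(r'+z)}\lesssim2^{hr'}.$$

\emph{Step 3: growth.} We construct finite sets $\cG_0=\cM,\cG_1,\dots,\cG_m$. Each $\cG_i$ contains $\cM$, consists of $(w-is)$-good numbers, and satisfies
\begin{equation}\label{growth}
\cN_{2s}(\cG_i)\gtrsim2^{(i+1)\kappa hs}.
\end{equation}
Since $w-ms\ge3s$ and $m\kappa\ge3$, the case $i=m$ contradicts (G3) when $\eps_0$ is small.

Given $\cG_i$ with $i<m$, let $\mathcal R$ be the set of quotients $(g-g')/(d-d')$ that lie in $[-2,2]$, where $g,g'\in\cG_i$ and $d\ne d'\in\cM$. It contains $0$. By (G1)--(G3), $\cN_s(\mathcal R)\lesssim2^{hs}$. As $h\le1-\sigma$, for small $\eps_0$ some point of $[0,1]$ is at distance more than $2^{1-s}$ from $\mathcal R$.

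It follows that for some $\varrho\in\mathcal R\cap[-\frac12,\frac32]$, one of the numbers $\varrho/2$ and $(\varrho+1)/2$ is at distance more than $2^{-s}$ from $\mathcal R$. Otherwise, by induction on the length of the binary expansion, every dyadic rational in $[0,1)$ would be within $2^{1-s}$ of $\mathcal R$. Call this number $\xi$. It is a quotient of $(w-is)$-good numbers with denominator $2(d-d')$, and $|\xi|\le\frac54$. So $\xi$ is $(w-(i+1)s)$-good.

For $g,g'\in\cG_i$ and $d\ne d'\in\cM$ we have
$$|(g+\xi d)-(g'+\xi d')|=|d-d'|\,\Big|\xi-\frac{g'-g}{d-d'}\Big|\ge2^{-2s}.$$
Thus $\cG_{i+1}=\cM\cup(\cG_i+\xi\cM)$ satisfies $\cN_{2s}(\cG_{i+1})\gg|\cM|\,\cN_{2s}(\cG_i)$. Its elements are $(w-(i+1)s)$-good by (G1). This proves \eqref{growth}, and with it the lemma.
\end{proof}

\end{document}
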